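\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{reptheorem}[1]{\renewcommand{\reptitle}{Theorem \ref{#1}}\begin{repinner}}{\end{repinner}}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Mix}{\textup{Mix}}
\newcommand{\CPE}{\textup{CPE}}
\newcommand{\UPE}{\textup{UPE}}
\newcommand{\TDS}{\textup{TDS}}
\newcommand{\Diff}{\textup{Diff}}
\DeclareMathOperator{\inte}{int}

\title{Descriptive complexity of completely positive entropy\\ for mixing systems on manifolds}
\author{Claude}
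\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Darji and Garc\'ia-Ramos proved that the mixing maps of a Cantor space with completely positive entropy (CPE) form a coanalytic set that is not Borel. We show that this set is complete coanalytic, and we determine what happens on every closed connected manifold. The mixing continuous maps with CPE form a complete coanalytic set exactly when the dimension is at least two. The mixing $C^\infty$ diffeomorphisms with CPE form a complete coanalytic set exactly when the dimension is at least three. In the remaining dimensions these sets are Borel.
\end{abstract}

\section{Introduction}

Does smoothness make it easier to recognize a chaotic system? We study this question for mixing systems with completely positive entropy, and we find that the answer depends only on the dimension of the phase space.

Blanchard \cite{Bl92,Bl93} introduced two topological versions of the $K$-property: uniform positive entropy (UPE) and the weaker completely positive entropy (CPE). Barbieri and Garc\'ia-Ramos \cite{BG} found a transfinite hierarchy between them, and Salo \cite{Salo} realized all its levels by subshifts. Westrick \cite{We} proved that CPE is effectively complete coanalytic for $\Z^2$-subshifts of finite type.

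Darji and Garc\'ia-Ramos \cite{DG} showed that UPE is a Borel property, and that CPE is complete coanalytic for continuous maps of a cube. The maps in that proof are neither transitive nor smooth. Their main theorem says that, for a Cantor space $X$, the set $\Mix(X)\cap\CPE(X)$ of mixing maps with CPE is coanalytic and not Borel. They asked whether this set is complete coanalytic in ZFC, what happens for smooth maps, and what happens for mixing maps on manifolds of dimension at least two \cite[Questions 6.1, 6.2 and 6.4]{DG}. The smooth case is also recorded as unknown in the survey \cite[Section 5.3]{GL}.

Our first result answers the first of these questions.

\begin{reptheorem}{thm:cantor}
If $X$ is a Cantor space, then $\Mix(X)\cap\CPE(X)$ is complete coanalytic.
\end{reptheorem}

The main result of the paper is that the same holds for smooth systems, with no restriction on the topology of the manifold. Throughout, manifolds are smooth, closed and connected.

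\begin{reptheorem}{thm:main}
Let $\dim M\ge3$ and $r\in\{0,1,\dots,\infty\}$. The mixing elements of $\Diff^r(M)$ with CPE form a complete coanalytic set. The reduction takes values in the mixing time-one maps of $C^\infty$ flows.
\end{reptheorem}

The bound on the dimension is optimal, because on surfaces the hierarchy collapses.

\begin{reptheorem}{thm:rigid}
A mixing $C^{1+\alpha}$ diffeomorphism of a surface has CPE if and only if it has UPE.
\end{reptheorem}

For continuous maps of surfaces there is no such collapse.

\begin{reptheorem}{thm:surface}
If $\dim M=2$, then $\Mix(M)\cap\CPE(M)$ is complete coanalytic.
\end{reptheorem}

The circle is covered by \cite[Corollary 3.9]{DG}, so we obtain the following classification.

\begin{corollary}
The set of mixing systems with CPE on a manifold $M$ has the following complexity.
\begin{center}\upshape
\begin{tabular}{l|ccc}
 & $\dim M=1$ & $\dim M=2$ & $\dim M\ge3$\\ \hline
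continuous maps & Borel & complete coanalytic & complete coanalytic\\
$\Diff^r(M)$, $2\le r\le\infty$ & Borel & Borel & complete coanalytic
\end{tabular}
\end{center}
\end{corollary}

In each non-Borel case there are mixing systems with CPE and without UPE, and their entropy ranks are unbounded below $\omega_1$. This follows because the entropy rank is a $\Pi^1_1$-rank \cite[Theorem 2.13]{DG}. Theorem \ref{thm:main} also shows that CPE itself is complete coanalytic for smooth maps in dimension at least three. We do not settle the cases of homeomorphisms and $C^1$ diffeomorphisms of surfaces.

To prove Theorem \ref{thm:main} we embed in $M$ a suspension of the full shift on countably many symbols. We slow it down until only a prescribed list of horseshoes carries entropy. These horseshoes converge to prescribed pairs of wandering orbits, which form chains of very short steps. A compact set $A\subseteq[0,1]$ obstructs the chains exactly when it is uncountable.

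Several ingredients have precedents. The reduction from countable compact sets, and the use of an infinite product of a zero entropy subshift, come from \cite{DG}. Salo \cite{Salo} realized entropy pairs by alternating between longer and longer approximations of two orbits. Destroying invariant measures by a singular time change goes back to Ohno \cite{Oh}; for smooth flows see \cite{SYZ,RR}. Our proof of Theorem \ref{thm:rigid} combines the $su$-quadrilaterals of Buzzi, Crovisier and Sarig \cite{BCS} with topological crossings in the spirit of Burns and Weiss \cite{BW}. In class $C^\infty$ that theorem is close to the spectral decomposition in \cite{BCS}; see \cite{LT} for related recent work in class $C^{1+\alpha}$.

Section 2 contains background and two general lemmas. Section 3 treats surface diffeomorphisms and Section 4 the Cantor space. The main theorem is proved in Section 5. Section 6 treats continuous maps of surfaces, and Section 7 lists what remains open.

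\section{Preliminaries}

We write $\N=\{1,2,\dots\}$. Invariant measures are Borel probability measures unless we say otherwise.

\subsection{Local entropy theory}

A \textbf{topological dynamical system (TDS)} $(X,T)$ is a continuous self-map of a compact metrizable space. It is \textbf{mixing} if, for all nonempty open $O,O'$, the set $T^n(O)$ meets $O'$ for every large $n$. It has \textbf{CPE} if all its zero entropy factors are trivial.

A pair $(x_0,x_1)$ is an \textbf{IE-pair} if for all neighborhoods $O_0\ni x_0$, $O_1\ni x_1$ there is $I\subseteq\N$ of positive lower density such that $\bigcap_{i\in F}T^{-i}O_{\omega(i)}\ne\emptyset$ for every finite $F\subseteq I$ and every $\omega\colon F\to\{0,1\}$. We use the following facts from \cite{Bl93,KL}; see also \cite[Section 2]{DG}.
\begin{itemize}
\item The set $E(X,T)$ of IE-pairs is closed. The system has \textbf{UPE} exactly when $E(X,T)=X^2$, and UPE implies CPE.
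\item If $q$ is a factor map onto a zero entropy system and $(x,y)\in E(X,T)$, then $q(x)=q(y)$.
\end{itemize}
It is immediate from the definition that $S^2\subseteq E(X,T)$ whenever some power of $T$ preserves $S$ and is conjugate there to a mixing shift of finite type.

The next lemma is our tool for disproving CPE.

\begin{lemma}\label{lem:criterion}
Let $(X,T)$ be a TDS and let $R_0\ne X^2$ be a closed equivalence relation with $(T\times T)(R_0)\subseteq R_0$. Let $H_1,H_2,\dots$ be pairwise disjoint subsystems that do not cover $X$, and let $\theta_j$ be a factor map of $H_j$ onto a zero entropy system. Assume that
\begin{enumerate}
\item[(a)] every point of $\bigcup_jH_j$ is $R_0$-equivalent only to itself;
\item[(b)] every ergodic measure of positive entropy is carried by some $H_j$;
\item[(c)] there are $\varepsilon_j\to0$ such that every fiber of $\theta_j$ lies within $\varepsilon_j$ of a single $R_0$-class.
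\end{enumerate}
Then $(X,T)$ does not have CPE.
\end{lemma}

\begin{proof}
Let $R$ be the union of $R_0$ and the relations $\{(x,y)\in H_j^2:\theta_j(x)=\theta_j(y)\}$. It is an invariant equivalence relation by (a), and it is closed by (c). A point outside $\bigcup_jH_j$ has the same class for $R$ and $R_0$, so the factor $X/R$ is nontrivial. Each ergodic measure on $X/R$ lifts to an ergodic measure $\mu$ on $X$. Either $\mu$ has zero entropy, or it is carried by some $H_j$, on which the quotient map factors through $\theta_j$. By the variational principle, $X/R$ has zero entropy.
\end{proof}

\subsection{Descriptive set theory}

Let $\TDS(X)$ be the Polish space of continuous self-maps of $X$ with the uniform topology. Its subsets $\Mix(X)$ and $\UPE(X)$ are Borel, and $\CPE(X)$ is coanalytic \cite[Remark 3.8, Corollary 3.2, Proposition 2.12]{DG}. The same holds in $\Diff^r(M)$, since its inclusion in $\TDS(M)$ is continuous.

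A coanalytic set is \textbf{complete} if every coanalytic set is its preimage under a Borel map. Let $K([0,1])$ be the space of nonempty compact subsets of $[0,1]$. By a theorem of Hurewicz, its countable members form a complete coanalytic set \cite[Theorem 27.5]{Ke}. So in each completeness theorem it suffices to find a Borel map $A\mapsto f_A$ such that $f_A$ is always mixing, and has CPE if and only if $A$ is countable.

Let $C=\{0,1\}^\N$ and $\pi(c)=\sum_ic_i2^{-i}$. For compact $A\subseteq[0,1]$ put
\[
R_A=\{(c,c')\in C^2:\text{no point of $A$ lies strictly between $\pi(c)$ and $\pi(c')$}\}.
\]
This relation is reflexive and symmetric, and $\{(A,c,c'):(c,c')\in R_A\}$ is closed.

\begin{lemma}\label{lem:interval}
\begin{enumerate}
\item[(1)] Let $A$ be countable and let $q$ be a continuous map from $C$ to a metric space. If $q(c)=q(c')$ for all eventually constant $c,c'$ with $(c,c')\in R_A$, then $q$ is constant.
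\item[(2)] If $A$ is uncountable, there is a continuous $\zeta\colon C\to[0,1]$ with $\zeta(0^\infty)=0$, $\zeta(1^\infty)=1$, and $\zeta(c)=\zeta(c')$ for all $(c,c')\in R_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $q$ identifies the two expansions of each dyadic rational, so $q=\bar q\circ\pi$ with $\bar q$ continuous. On each component of $[0,1]\setminus A$, the map $\bar q$ is constant on the dyadic rationals and hence constant. Its image is therefore countable and connected, so it is a point.

(2) Compose $\pi$ with the distribution function of a nonatomic probability measure on $A$.
\end{proof}

\section{When CPE and UPE coincide on surfaces}

\begin{lemma}\label{lem:cross}
Let $f$ be a mixing $C^1$ diffeomorphism of a surface $M$. If $p\ne p'$ are hyperbolic periodic points, each with a transverse homoclinic point, then $(p,p')\in E(M,f)$.
\end{lemma}

\begin{proof}
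Take a power $g$ of $f$ that fixes $p$ and $p'$, has positive eigenvalues there, and for which both points still have transverse homoclinic points. By the Hartman--Grobman theorem there are arbitrarily small boxes $B\ni p$ and $B'\ni p'$, each with coordinates $(u,s)\in[-1,1]^2$ in which $g(u,s)=(\lambda u,\mu s)$ for $|u|\le1/\lambda$. Here $0<\mu<1<\lambda$ depend on the box.

A \emph{crossing} of a box is an arc in it from $u=-1$ to $u=1$. If an arc in a box joins $u\le-\eta$ to $u\ge\eta$, and $\lambda^n\eta\ge1$, then its image under $g^n$ contains a crossing on which $|s|\le\mu^n$.

We claim that $W^u(p)$ contains an arc in $\inte B'$ whose endpoints lie strictly on opposite sides of $\{u=0\}$. By the inclination lemma there is an arbitrarily small closed disc $Q$ near $p$ bounded by two arcs of $W^s(p)$ and two arcs of $W^u(p)$. Choose such a disc $Q'$ for $p'$ as well, with $p\notin Q'$. For large $n$, mixing implies that the connected set $\inte Q'$ meets both $g^nQ$ and its complement. So it meets $\partial(g^nQ)$. The stable sides of $g^nQ$ converge to $p$, and therefore $W^u(p)$ meets $\inte Q'$.

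Follow an arc of $W^u(p)$ from $\inte Q'$ to $p$. It avoids $W^u(p')$, and hence the unstable sides of $Q'$ and its corners. Let $t_2$ be the infimum of the times at which it is outside $Q'$. Let $t_1$ be the supremum of the earlier times at which it is in $\inte Q'$. During $[t_1,t_2]$ the arc lies in the relative interior of one stable side. After applying a power of $g$ to the arc and to $Q'$, we may assume that this side lies in $\{0\}\times(-1,1)\subseteq B'$. A thin rectangle around the image of $[t_1,t_2]$ meets $\partial Q'$ only in the axis $u=0$. A slightly longer subarc stays in this rectangle and joins $\inte Q'$ to the complement of $Q'$. This proves the claim.

Write the arc of the claim as $g^k([a,b]\times\{0\})$ with $[a,b]\times\{0\}\subseteq B$. For any crossing $\gamma$ of $B$, the arc $g^n\gamma$ has a subarc joining the vertical sides of $[a,b]\times[-\mu^n,\mu^n]$. For large $n$, independently of $\gamma$, the image of this subarc under $g^k$ lies in $B'$. Its endpoints are on opposite sides of the axis and bounded away from it. Thus, for all large $n$, the image under $g^n$ of every crossing of $B$ contains a crossing of $B'$ and a crossing of $B$. The same holds with the boxes exchanged. Fix such an $n$. Passing to nested subarcs, we realize every finite sequence of visits to $B$ and $B'$ along an orbit of $g^n$.
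\end{proof}

\begin{theorem}\label{thm:rigid}
A mixing $C^{1+\alpha}$ diffeomorphism $f$ of a surface $M$ has CPE if and only if it has UPE. In particular, the mixing elements of $\Diff^r(M)$ with CPE form a Borel set for $2\le r\le\infty$.
\end{theorem}

\begin{proof}
Assume CPE. The supports of the ergodic measures of positive entropy have dense union. Otherwise, collapsing the closure of this union to a point would give a nontrivial factor, of zero entropy by the variational principle.

Katok's theorem \cite[Section 4]{Ka} says that, for a $C^{1+\alpha}$ surface diffeomorphism, the support of an ergodic measure of positive entropy lies in the closure of the hyperbolic periodic points with transverse homoclinic points. These points are therefore dense. By Lemma \ref{lem:cross}, the closed set $E(M,f)$ is $M^2$.
\end{proof}

\section{Complexity of mixing systems on a Cantor space}

There is an infinite mixing subshift $Y_0\subseteq\{0,1\}^\Z$ with zero entropy and dense periodic points \cite{Weiss,FKKL}. We may assume that it contains the zero sequence, after passing to a power and a two-symbol factor if necessary. The $j$th \emph{layer} of $y\in C^\Z$ is $(y_i(j))_{i\in\Z}$. Let $Y\cong Y_0^\N$ consist of the points all of whose layers lie in $Y_0$. It has zero entropy.

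Since $Y_0$ has finitely many words of each length, arguing layer by layer gives two properties for every $k$. First, any two words of length $2k+1$ of $Y$ can be joined in $Y$ with any sufficiently large gap. Second, each such word occurs in a periodic point of $Y$.

\begin{theorem}\label{thm:cantor}
If $X$ is a Cantor space, then $\Mix(X)\cap\CPE(X)$ is complete coanalytic. The reduction takes values in the mixing homeomorphisms.
\end{theorem}

\begin{proof}
For $A\in K([0,1])$ consider the shift on
\[
X_A=\{x\in C^\Z:\text{there is $y\in Y$ with $(x_i,y_i)\in R_A$ for all $i$}\}.
\]
Call $y$ a witness for $x$. To join words of two points of $X_A$, join the corresponding words of their witnesses in $Y$ and then substitute the original words. Hence $X_A$ is mixing. It is also infinite and zero-dimensional, so it is a Cantor space.

The set $\{(A,x):x\in X_A\}$ is closed, so $A\mapsto X_A$ is Borel. Identify $C^\Z$ and $X$ with $C$. The splitting nodes of the tree of a perfect set $K\subseteq C$ define a homeomorphism $C\to K$ that depends continuously on $K$. Conjugating by it, we get a Borel map $A\mapsto f_A\in\TDS(X)$.

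If $A$ is uncountable, apply $\zeta$ from Lemma \ref{lem:interval} in every coordinate. The image of $X_A$ equals the image of $Y$. It is a nontrivial factor of zero entropy.

Now let $A$ be countable and let $q$ be a factor map of $X_A$ onto a zero entropy system. If $y$ is a witness for $x$, then $(x,y)$ is an IE-pair. Indeed, take a periodic point of $Y$ that agrees with $y$ on $[-k,k]$ and has a period $N>2k$. We may replace $y_{[-k,k]}$ by $x_{[-k,k]}$ at any set of multiples of $N$. So $q(x)=q(y)$, and it suffices to show that $q$ is constant on $Y$.

Suppose that the layers of $y\in Y$ above the $j$th are zero. For $c\in C$ define $y^c\in Y$ as follows. Keep the layers below $j$, erase layer $j$, and let layer $j+l$ be $c_l$ times the erased layer, for $l\ge1$. There are integers $r_i$ with
\[
\pi(y^c_i)=2^{-j}\bigl(r_i+y_i(j)\pi(c)\bigr),\qquad \pi(y_i^{1^\infty})=\pi(y_i).
\]
The set $A'=\{t\in[0,1]:2^{-j}(r+t)\in A\text{ for some }r\in\Z\}$ is countable and compact. If $(c,c')\in R_{A'}$, then $y^{c'}$ is a witness for $y^c$. By Lemma \ref{lem:interval}, $q(y)=q(y^{1^\infty})=q(y^{0^\infty})$. So erasing the top layer does not change $q$. By induction, $q$ is constant on the points with finitely many nonzero layers, and these are dense in $Y$.
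\end{proof}

\section{Complexity of mixing diffeomorphisms}

Fix a manifold $M$ of dimension $k+1\ge3$. In Section \ref{sec:top} we build a family of mixing flows in which countably many horseshoes can be switched on and off independently. In Section \ref{sec:ent} we set the switches according to $A$.

\subsection{Topological construction}\label{sec:top}

Let $I_a$, $a\in\N$, be disjoint open intervals of length at most $1/2$, with closures in $(0,1)$ and with dense union. Put $Q=(0,1)^k$, $Q_a=I_a\times(0,1)^{k-1}$ and $\Omega=\bigcup_aQ_a$. Define a baker's map $P\colon\Omega\to Q$ by
\[
P(x_1,\dots,x_k)=\bigl(\iota_a^{-1}(x_1),x_3,\dots,x_k,\kappa_a(x_2)\bigr)\qquad(x\in Q_a).
\]
Here $\iota_a,\kappa_a\colon(0,1)\to I_a$ are affine bijections, with signs chosen so that $P$ preserves orientation. The points that follow a given finite itinerary form an open box. Each $\xi\in\Sigma=\N^\Z$ is the itinerary of exactly one point: the future determines $x_1$, and the past determines the other coordinates. This identifies $\Sigma$ homeomorphically with a dense subset of $Q$, on which $P$ is the shift $\sigma$.

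Form $U$ from $\Omega\times[0,1]$ by gluing $(x,1)$ to $(Px,0)$ whenever $Px\in\Omega$, and discarding the unglued boundary points. It carries the vector field $\partial_s$. Let $B_a$ be the part of $U$ coming from $Q_a\times[0,1)$. The \emph{blocks} $B_a$ form a locally finite partition of $U$. We identify $\xi\in\Sigma$ with $(\xi,0)\in U$.

\begin{lemma}
The manifold $U$ is diffeomorphic to a dense open subset of $M$.
\end{lemma}

\begin{proof}
Let $S$ be the cyclic permutation $x\mapsto(x_2,\dots,x_k,x_1)$ of $Q$, followed by a reflection of the first coordinate if that is needed to preserve orientation. Then $S(Q_a)=P(Q_a)$, so $S^{-1}P$ is an orientation preserving diffeomorphism of each $Q_a$. Every orientation preserving diffeomorphism of $\R^k$ is smoothly isotopic to the identity. Apply this first to $S^{-1}P$ on each $Q_a$, and then to $S$ on $Q$. We get a smooth family of embeddings $g_s\colon\Omega\to Q$ with dense open images, equal to the inclusion near $s=0$ and to $P$ near $s=1$. The map $(x,s)\mapsto(g_s(x),s)$ embeds $U$ as a dense open subset of
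\[
Q\times\R/\Z\cong\R^{k+1}\setminus\R^{k-1}.
\]
Finally, $M$ has a dense open subset diffeomorphic to $\R^{k+1}$, for instance the complement of a cut locus.
\end{proof}

From now on $U\subseteq M$. We consider vector fields $\rho\,\partial_s$ with $\rho\ge0$, extended by zero to $M$. The time needed to travel along a compact segment of a $\partial_s$-orbit is $\int ds/\rho\in(0,\infty]$. It is infinite exactly when $\rho$ vanishes on the segment, and it depends continuously on the segment, by Fatou's lemma. When the segment from $(x,0)$ to $(Px,0)$ lies in $U$, we write $\tau(x)$ for its travel time.

A \emph{task} is a triple $(v_0,v_1,\delta)$, where $v_0\ne v_1$ are words over $\N$ of the same odd length and $\delta\in[0,1]$ is rational. Assign injectively to each task a symbol $m$ larger than all letters of $v_0$ and $v_1$, and refer to it as task $m$. Let $H_m\subseteq\Sigma$ be the subshift of all concatenations of $mv_0$ and $mv_1$. Let $Y_m^i\subseteq H_m$ consist of the sequences that have $mv_im$ around the origin, with the middle letter of $v_i$ at position $0$.

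\begin{proposition}\label{prop:flows}
There is a continuous map $z\mapsto V^z=\rho^z\partial_s$ from $C$ to the $C^\infty$ vector fields on $M$ such that the flow $\varphi=\varphi^z$ and the time $\tau=\tau^z$ have the following properties.
\begin{enumerate}
\item[(1)] On $Q_m$, the function $\tau$ depends only on $z_1,\dots,z_m$. For $\xi\in\Sigma$ we have $\tau(\xi)\ge1$, and $\tau(\xi)<\infty$ if $\xi_j>\xi_0$ for some $j>0$.
\item[(2)] Let $m=(v_0,v_1,\delta)$ be a task with $z_m=1$. Then $\Lambda_m=\bigcup_t\varphi_t(H_m)$ is compact. There are $T\in\N$ and a continuous $\theta_m\colon\Lambda_m\to\R/T\Z$ with $\theta_m\circ\varphi_t=\theta_m+t$ and
\[
\theta_m^{-1}(0)=S_m:=Y_m^0\cup\varphi_\delta(Y_m^1).
\]
On $S_m$, the map $\varphi_T$ is conjugate to the full $2$-shift.
\item[(3)] Every ergodic measure of $\varphi_1$ with positive entropy is carried by one of the sets in (2).
\item[(4)] The map $\varphi_1$ is mixing.
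\end{enumerate}
\end{proposition}

\begin{proof}
If $u_i$ are smooth functions with compact support in $U$, then $\sum_ic_iu_i\partial_s$ converges in $C^\infty$ on $M$ whenever the constants $c_i>0$ decrease fast enough. Applying this to a partition of unity, choose $\rho_*\ge0$ such that $\rho_*\partial_s$ is smooth on $M$ and the zero set of $\rho_*$ in $U$ is $\Omega\times[\frac13,\frac23]$.

Fix smooth functions $\beta,\beta_1\colon[0,1]\to[0,1]$ and $\beta_2\ge0$ as follows. The function $\beta$ is supported in $[\frac14,\frac34]$ and equals $1$ on $[\frac13,\frac23]$. The function $\beta_1$ is supported in $(\frac13,\frac23)$ and equals $1$ on the support of $\beta_2$, and $\int\beta_2=1$.

We will put $\rho^z=\rho_*+\sum_m\rho_m$. The function $\rho_m$ will vanish outside $B_m$, depend only on $z_1,\dots,z_m$, and satisfy $\|\rho_m\partial_s\|_{C^m}<2^{-m}$. This gives smoothness and continuity in $z$. We define $\rho_m$ by induction.

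\emph{Step 1: stopping and delaying.}
Let $F_m$ be the set of $x\in Q_m$ whose whole forward orbit is defined and uses only symbols $\le m$. If $m$ is a task and $z_m=1$, let $K_m$ consist of the points of $F_m$ whose forward itinerary begins with neither $mv_0m$ nor $mv_1m$, and put $H=H_m\cap Q_m$. Otherwise put $K_m=F_m$ and $H=\emptyset$. Then $K_m$ is closed in $Q_m$, and $H$ is compact and disjoint from $K_m$. For $\xi\in\Sigma$ let
\[
\ell(\xi)=\inf\{j\ge1:\xi_j\ge\xi_0\}\in\N\cup\{\infty\}.
\]
On $\Sigma\cap Q_m$, the function $\ell$ is bounded near each point of $Q_m\setminus K_m$. Indeed, by compactness of $\{1,\dots,m-1\}^\N$, a limit in $Q_m$ of points with $\ell\to\infty$ has all its later symbols below $m$, and so belongs to $K_m$.

Using a partition of unity on $Q_m\setminus K_m$ with small coefficients, choose a smooth $u\ge0$ on $Q_m$ such that $u$ vanishes exactly on $K_m$, $u$ is constant near $H$, $u\le1/(3\ell)$ on $\Sigma\cap Q_m$, and $u(x)\beta(s)\partial_s$ is smooth on $M$. We will take
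\[
\rho_m=c\,u(x)\,\beta(s)\,\omega(x,s),\qquad 0<c\le1,\quad 0<\omega\le1 .
\]
Considering the middle third of the block, we get for every such choice
\begin{equation}\label{eq:delay}
\tau\ge\ell\ \text{ on }\Sigma\cap Q_m,\qquad \tau(x)=\infty\iff x\in K_m\quad(x\in Q_m).
\end{equation}
This gives (1). If $H=\emptyset$, take $\omega=1$ and $c$ small.

\emph{Step 2: tuning the horseshoe.}
Suppose $H\ne\emptyset$, and let $v_0,v_1$ have length $2n+1$. For $x\in H$ we have $\sigma^{-n-1}x\in Y_m^i$ and $\sigma^{n+1}x\in Y_m^j$, where $i,j$ depend locally constantly on $x$. Put
\[
h(x)=(j-i)\delta+\sum_{-n-1\le r\le n,\ r\ne0}\tau(P^rx).
\]
The terms of the sum belong to earlier blocks and are finite by (1). So $h$ extends smoothly to a neighborhood of $H$. We want $\tau+h$ to be an integer constant on $H$.

Choose a cutoff $0\le\chi\le1$ on $Q_m$, equal to $1$ on $H$ and supported in a small neighborhood of $H$. Choose $c$ so that $cu\beta(1-\chi\beta_1)\partial_s$ has $C^m$ norm less than $2^{-m}$. Let $\tau_0(x)$ be the integral of $1/(\rho_*+cu\beta)$ over $s\in[0,1]\setminus[\frac13,\frac23]$. It is smooth near the support of $\chi$. Put $w=cu\,(T_0-\tau_0-h)$ there, with the constant $T_0$ so large that $w\ge0$. For $0<\lambda\le1$ set
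\[
\omega=1-\chi\beta_1+\chi\beta_1\frac{\lambda}{1+\lambda w\beta_2}.
\]
For $x\in H$ we have $1/\omega=1/(1-\beta_1+\lambda\beta_1)+w\beta_2$, and hence
\[
\tau(x)+h(x)=T_0+\frac1{cu(x)}\int_{1/3}^{2/3}\frac{ds}{1-\beta_1+\lambda\beta_1}=:T .
\]
The number $T$ is independent of $x\in H$. It is continuous in $\lambda$ and tends to $\infty$ as $\lambda\to0$. At the same time, $\rho_m\partial_s$ tends to $cu\beta(1-\chi\beta_1)\partial_s$ in $C^\infty$. So we can choose $\lambda$ such that $T$ is an integer and the norm bound holds. This completes the definition of $V^z$.

The travel time from $y\in Y_m^i$ to $\sigma^{2n+2}y\in Y_m^j$ is now $T+(i-j)\delta$. In other words,
\[
\varphi_T(\varphi_{i\delta}y)=\varphi_{j\delta}(\sigma^{2n+2}y).
\]
Thus $\Lambda_m$ is the suspension with constant roof $T$ over $S_m$, and $\theta_m(\varphi_ty)=t-i\delta$ has the properties in (2).

\emph{Step 3: invariant measures.}
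Let $\mu$ be ergodic for the flow and not carried by its fixed points. By recurrence, almost every orbit lies in $U$ and crosses $s=0$ infinitely often in both directions. So $\mu$ is the measure of a special flow over an ergodic $\sigma$-invariant measure $\nu$ on $\Sigma$ with $\int\tau\,d\nu=1$. Since $\tau\ge1$, the measure $\nu$ is finite.

Suppose that $\nu\{\xi_0\ge m\}>0$ for every $m$. On $\{\xi_0\ge m\}$, the function $\ell$ is at least the first return time to this set. Kac's formula and \eqref{eq:delay} give
\[
\int_{\{\xi_0\ge m\}}\tau\,d\nu\ge\nu(\Sigma)\qquad\text{for all }m,
\]
which contradicts the integrability of $\tau$.

So there is a largest symbol $m$ of positive measure. Almost every sequence contains $m$ infinitely often in both directions, and each occurrence gives a point of $F_m\setminus K_m$. Hence $m$ is a task, $z_m=1$, and $\nu$ is carried by $H_m$.

It follows that every flow-invariant measure is carried by the union of the fixed points and the sets in (2). This union is flow-invariant. Averaging over $t\in[0,1]$ shows that it also carries every $\varphi_1$-invariant measure, and (3) follows.

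\emph{Step 4: mixing.}
Let $O_1,O_2\subseteq M$ be nonempty and open. Each $O_i$ contains a set $J_i\times\{s_i\}$, where $0<s_i<1$ and $J_i$ is the box of points that follow a word $w_i$ on $[-n,n]$, with $n\ge1$. Take $m$ larger than all letters of $w_2$. Let $J\subseteq J_1$ be the box of points that follow $w_1mw_2$ from position $-n$ on.

The travel time from $(x,s_1)$ to $(P^{2n+2}x,s_2)$ is a continuous function $J\to(0,\infty]$. It is finite when $x\in\Sigma$ has unbounded future symbols. It is infinite when the itinerary continues with $111\dots$, because then $P^{n+1}x\in K_m$. Since $J$ is connected, the function takes every large value. So $\varphi_t(O_1)$ meets $O_2$ for all large $t$.
\end{proof}

\subsection{Entropy construction}\label{sec:ent}

Let $\widehat M=U\cup\{\infty\}$ be obtained by collapsing $M\setminus U$ to a point. Every $\varphi^z$ descends to $\widehat M$. In this subsection distances refer to a fixed metric $d$ on $\widehat M$. For $\varepsilon>0$ choose $a(\varepsilon)$ such that all blocks $B_a$ with $a\ge a(\varepsilon)$ lie within $\varepsilon$ of $\infty$. Call $\xi\in\Sigma$ \emph{escaping} if $\xi_i\to\infty$ as $|i|\to\infty$.

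\begin{lemma}\label{lem:track}
Let $\xi$ be escaping and $l\in\N$. For every sufficiently large $b$ and every $\varepsilon>0$, all sufficiently large $L$ have the following property. For every $z\in C$ and every $\eta\in\Sigma$ that agrees with $\xi$ on $[-L,L]$:
\begin{enumerate}
\item[(i)] the orbit of $\eta$ travels from $\sigma^{-l}\eta$ to $\sigma^{l+1}\eta$ within the time interval $[-b,b]$;
\item[(ii)] $d(\varphi^z_{t'}\eta,\varphi^z_t\xi)<\varepsilon$ whenever $|t|\le b+2$ and $|t-t'|\le1/L$.
\end{enumerate}
\end{lemma}

\begin{proof}
On each block, $\tau^z$ is one of finitely many continuous functions, and these are finite along the orbit of $\xi$. This gives (i). Part (ii) follows from the uniform continuity of $(z,t,x)\mapsto\varphi_t^z(x)$ on $C\times[-b-3,b+3]\times M$.
\end{proof}

The choices that follow do not depend on $z$ or $A$. List all words of odd length as $w_1,w_2,\dots$, and fix an injection $\gamma\colon\N\times\Z\times\{0,1\}\to\N$. Let $\xi^n$ have $w_n$ centered at the origin and $\gamma(n,i,0)$ at every other position $i$. These sequences are escaping and dense in $\Sigma$.

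Choose $l_n\ge|w_n|$ such that $\gamma(n,i,0),\gamma(n,i,1)\ge a(1/n)$ for $|i|>l_n$. Apply Lemma \ref{lem:track} to $\xi^n$, $l_n$ and $\varepsilon=1/n$, obtaining $b_n$ and $L_n>l_n$. For $c\in C$ define
\[
\xi^{n,c}_i=\begin{cases}\xi^n_i,&|i|\le L_n,\\ \gamma(n,i,c_{|i|-L_n}),&|i|>L_n.\end{cases}
\]
Then $\xi^{n,0^\infty}=\xi^n$. Since $\gamma$ is injective, different pairs $(n,c)$ give different orbits, and none of them is periodic.

A \emph{link} is a triple $(\xi,\xi',\delta)$ of one of two kinds:
\begin{itemize}
\item $(\xi^{n,c},\xi^{n,c'},0)$ with $c\ne c'$ eventually constant, which is \emph{active} for $A$ if $(c,c')\in R_A$;
\item $(\xi^{n,1^\infty},\xi^{n,0^\infty},1/L_n)$, which is always active.
\end{itemize}
List the links so that each appears infinitely often, and let $(\xi,\xi',\delta)$ be the $j$th entry. Choose $l$ with $\xi_i,\xi'_i\ge a(1/j)$ for $|i|>l$. Choose $b$ and $L>l$ that satisfy Lemma \ref{lem:track} for both sequences, with $\varepsilon=1/j$. We take $L$ larger than its values for all earlier entries, and so large that $\xi_{[-L,L]}\ne\xi'_{[-L,L]}$. Let $m_j$ be the task $(\xi_{[-L,L]},\xi'_{[-L,L]},\delta)$. The symbols $m_j$ are distinct.

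\begin{lemma}\label{lem:fibers}
If $z_{m_j}=1$, then every fiber of $\theta_{m_j}$ lies within $1/j$ of $\infty$, or within $1/j$ of $\{\varphi_t\xi,\varphi_{t+\delta}\xi'\}$ for some $t$.
\end{lemma}

\begin{proof}
Suppose that a point of the fiber is farther than $1/j$ from $\infty$. It lies in a block with symbol less than $a(1/j)$. In $H_{m_j}$, such symbols occur only within $l$ positions of a middle letter. By Lemma \ref{lem:track}(i), the point is $\varphi_{t'}y$ with $y\in Y^0_{m_j}\cup Y^1_{m_j}$ and $|t'|\le b$. So the fiber is $\varphi_t(S_{m_j})$ with $|t|\le b+1$. Now apply Lemma \ref{lem:track}(ii).
\end{proof}

\begin{theorem}\label{thm:main}
Let $\dim M\ge3$. There is a Borel map $A\mapsto V_A$ from $K([0,1])$ to the $C^\infty$ vector fields on $M$ such that the time-one map $f_A$ is mixing, and has CPE if and only if $A$ is countable. Consequently, the mixing systems with CPE form a complete coanalytic subset of $\TDS(M)$ and of $\Diff^r(M)$ for every $r\in\{0,1,\dots,\infty\}$.
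\end{theorem}

\begin{proof}
Put $z_{m_j}=1$ if the $j$th link is active for $A$, and let all other coordinates of $z$ be $0$. Then $z$ is a Borel function of $A$. Put $V_A=V^z$. The map $f_A=\varphi_1$ is mixing by Proposition \ref{prop:flows}.

\emph{Suppose that $A$ is countable.} Let $(\xi,\xi',\delta)$ be an active link. Along its occurrences in the list, $Y^0_{m_j}$ converges to $\xi$ and $Y^1_{m_j}$ converges to $\xi'$. Since $S_{m_j}^2\subseteq E(M,f_A)$, the pair $(\xi,\varphi_\delta\xi')$ is an IE-pair.

Let $q$ be a factor map of $(M,f_A)$ onto a zero entropy system. Each $q\circ\varphi_t$ is such a map too. By the links of the first kind and Lemma \ref{lem:interval}, the value $q(\varphi_t\xi^{n,c})$ does not depend on $c$. The links of the second kind then give
\[
q(\varphi_t\xi^n)=q(\varphi_{t+1/L_n}\xi^n)\qquad(t\in\R).
\]
Iterating $L_n$ times, we get $q\circ f_A=q$ on the flow orbit of $\xi^n$. These orbits have dense union in $M$. So $q$ is invariant under $f_A$, and it is constant by mixing.

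\emph{Suppose that $A$ is uncountable.} With $\zeta$ from Lemma \ref{lem:interval}, put
\[
\Xi_{n,t}=\{\varphi_{t-\zeta(c)/L_n}\,\xi^{n,c}:c\in C\}\qquad(n\in\N,\ t\in\R).
\]
These compact sets are pairwise disjoint, and the flow permutes them. For every active link and every $t$, the points $\varphi_t\xi$ and $\varphi_{t+\delta}\xi'$ lie in one of them.

We claim that $\Xi_{n,t}$ has diameter at most $2/n$. This is clear if it lies within $1/n$ of $\infty$. Otherwise one of its points is at a position $|i|\le l_n$ of its itinerary, so $|t|\le b_n+1$ by Lemma \ref{lem:track}(i). By part (ii) of that lemma, $\Xi_{n,t}$ then lies within $1/n$ of $\varphi_t\xi^n$.

For fixed $n$, the set $\Xi_{n,t}$ varies continuously with $t$. It tends to $\{\infty\}$ as $|t|\to\infty$. Indeed, the symbols of $\xi^{n,c}$ below a given bound occur in a window independent of $c$, and the time needed to cross that window is continuous in $c$, hence bounded.

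It follows that the union $R_0$ of the diagonal and the sets $\Xi_{n,t}^2$ is a closed invariant equivalence relation on $\widehat M$. The class of $\infty$ is $\{\infty\}$, so $R_0\ne\widehat M^2$. We apply Lemma \ref{lem:criterion} on $\widehat M$ to the disjoint sets $\Lambda_{m_j}$ with $z_{m_j}=1$. Condition (a) holds because their itineraries are bounded. Condition (b) follows from Proposition \ref{prop:flows}(3) by lifting measures to $M$. Condition (c) is Lemma \ref{lem:fibers}. So $\widehat M$, and therefore $M$, has a nontrivial zero entropy factor.
\end{proof}

\section{Complexity of mixing maps on surfaces}

Fix a surface $M$. We follow the plan of Section 5, replacing the slowing of a flow by a long descent through shrinking triangles.

\subsection{Topological construction}

In a chart, take points $a_1,a_2,\dots$ converging monotonically to a point $p$ along an arc of a circle. For $k\ge1$ let $P_k$ be the closed triangle with vertices $p,a_k,a_{k+1}$. Their union is a disc. Let $P_0$ be the closure of its complement.

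Let $D$ and $Z$ be closed discs, with a point $p\in\partial Z$ marked. A \emph{fold} $D\to Z$ collapses $\partial D$ to a point on the equator of the sphere $D/\partial D$, projects the sphere onto its equatorial disc, and identifies that disc with $Z$ so that $\partial D$ goes to $p$. Call a map from a closed disc to $M$ \emph{regular} if it sends the boundary to $p$, is finite-to-one on the interior, and is a local homeomorphism on a dense open set.

Define a continuous map $f_0\colon M\to M$ as follows. On $P_0$ it is constantly $p$. On $P_1$ it is a regular map onto $P_0$, namely a fold onto a polygon followed by a gluing of sides. For $k\ge1$, its restriction to $P_{k+1}$ is a fold onto $P_k$ in which one hemisphere corresponds to a disc meeting $\partial P_{k+1}$ only at $p$. This hemisphere gives a continuous right inverse
\[
s\colon\inte P_k\cup\{p\}\to\inte P_{k+1}\cup\{p\},\qquad s(p)=p.
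\]

A continuous map $g$ is \emph{admissible} if it has the following properties.
\begin{itemize}
\item It agrees with $f_0$ outside a disjoint family of closed \emph{active discs} in $\inte P_0$. These accumulate only at finitely many \emph{singular points}, which lie in $\inte P_0$ and outside the discs.
\item Each active disc is mapped regularly into one triangle, and only finitely many are mapped into each triangle.
\item Some compact totally disconnected set $\Theta\not\ni p$ contains the singular points, and every orbit meets $\Theta\cup\{p\}$.
\end{itemize}
The \emph{free set} $\Phi$ is $\inte P_0$ minus the active discs and singular points. It is open, and $g=p$ on it. A point $y\ne p$ is \emph{tame} if some iterate of $g$ is constantly $p$ near $y$. It is \emph{good} if, for some $n\ge0$, we have $g^n(y)\in\Phi$ and $g^n$ is a local homeomorphism at $y$. We call $g^n(y)$ its \emph{landing point} and $n$ its \emph{landing time}.

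We use two facts from dimension theory \cite{HW}. A countable union of compact totally disconnected sets is zero-dimensional, and a closed zero-dimensional set does not separate an open disc.

\begin{lemma}\label{lem:tongue}
Let $g$ be admissible.
\begin{enumerate}
\item[(1)] The points of $M\setminus\{p\}$ that are not tame form a relatively closed zero-dimensional set. The good points form a dense open set.
\item[(2)] Let $y\in\inte P_j$ be good, $j\ge1$, and let $F\subseteq\Phi$ be finite. There is a closed disc $Z\subseteq\inte P_j\cup\{p\}$ with $p\in\partial Z$ and $y\in\inte Z$, such that $g^N(Z)=\{p\}$ for some $N$ and the orbit of $Z\setminus\{y\}$ misses $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A small neighborhood of $p$ in $P_j$ stays near $p$ under iteration and is sent to $p$ by $g^{j+1}$. Suppose that the orbit of $y\ne p$ misses $\Theta$. Its last point before $p$ is not singular, so a small neighborhood of that point is mapped near $p$ and into finitely many $P_j$. Hence $y$ is tame.

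By regularity, the preimage of a compact totally disconnected subset of $M\setminus\{p\}$ is a countable union of such sets. So the points whose orbit meets $\Theta$ form a zero-dimensional set. Tameness is an open condition, and the first assertion follows.

A nonempty open set either meets $\Phi$ or contains a nonempty open set on which $g$ is an open embedding. Apply this repeatedly, starting from an open set on which an iterate is constant. The first alternative must eventually occur, so good points are dense. They clearly form an open set.

(2) Let $B$ consist of the points of $\inte P_j\setminus\{y\}$ that are not tame or whose orbit meets $F$. As above, $B$ is zero-dimensional. It is relatively closed, since near a tame point only finitely many iterates matter. It stays away from $p$ by the first sentence of the proof, and away from $y$ because $y$ is good. So we can join $p$ to $y$ by a polygonal arc in $(\inte P_j\setminus B)\cup\{p\}$ and thicken it to a disc $Z$ missing $B$. Compactness gives $N$.
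\end{proof}

\subsection{Entropy construction}

Given $A$, we build admissible maps $f_0,f_1,\dots$. At stage $m$ we write $g=f_{m-1}$, and we may add active discs, of \emph{level} $m$, inside the free set of $g$. We also keep a \emph{reserved set}, a finite union of Cantor sets in the free set, which new discs and singular points must avoid. Every new disc obeys the following rule.
\begin{quote}
$(*)$ On a disc of level $m$, the map $f_m$ is a fold onto some $Z$ from Lemma \ref{lem:tongue}, followed by $s^k$. Here $g^N(Z)=\{p\}$ and $k\ge2m+N$.
\end{quote}
Later stages change the map only on the free set. So $f_m$ converges uniformly to a map $f=f_A$, at a rate independent of $A$. There are three kinds of stages.

\medskip
\emph{Mixing stage} for basic open sets $O\subseteq M$ and $O'\subseteq\inte P_j$, $j\ge1$. Choose a good point $y\in O'$. Choose a good point of $O$, with landing time $n$, whose landing point $x$ is unreserved and different from that of $y$. Take $Z$ for $y$ and $F=\{x\}$. The orbit of $Z$ is compact and misses $x$.

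Choose a small disc $W\subseteq\Phi$ around $x$ that misses this orbit and the reserved set, and is the homeomorphic image under $g^n$ of a subset of $O$. In $W$ place disjoint active discs $D_k$, $k\ge2m+N$, converging to $x$. Map $D_k$ onto $s^k(Z)$ as in $(*)$.

No orbit of $f_m$ visits the new discs twice, so $f_m$ is admissible with $\Theta\cup\{x\}$. Moreover, $y\in f^{n+1+k}(O)$ for all large $k$.

\medskip
\emph{Chain stage} number $n$. Here $f_m=g$. Let $(b_n,b_n')$ be a sequence fixed in advance that is dense in $(\inte P_1)^2$. By Lemma \ref{lem:tongue}(1), some arc of tame points in $\inte P_1$ has its ends within $1/n$ of $b_n$ and $b_n'$. On a compact neighborhood of this arc the maps $g^t$ and $s^t$, $t\ge0$, are equicontinuous. Since good points are dense and form an open set, we can choose embeddings $e_1,\dots,e_r$ of $C$, $r\ge2$, into small sets of good points along the arc, so that:
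\begin{itemize}
\item $e_1(C)$ lies within $2/n$ of $b_n$, and $e_r(C)$ lies within $2/n$ of $b_n'$;
\item all images of $e_i(C)\cup e_{i+1}(C)$ under $g^t$ and $s^t$ have diameter less than $1/n$;
\item the points $e_i(c)$ have pairwise distinct, unreserved landing points.
\end{itemize}
We reserve these landing points. The orbits of the chain are then never changed, and its points remain good. For $y$ in the chain put $y_t=f^t(y)$ and $y_{-t}=s^t(y)$, $t\ge0$.

The \emph{links} of the chain are the pairs $(e_i(1^\infty),e_{i+1}(0^\infty))$, which are always \emph{active}, and the pairs $(e_i(c),e_i(c'))$ with $c\ne c'$ eventually constant, which are active if $(c,c')\in R_A$.

\medskip
\emph{Horseshoe stage} for an active link $(y^0,y^1)$, with landing times $n_0,n_1$. Choose good points very close to $y^0,y^1$, with the same landing times and with distinct unreserved landing points $x^0,x^1$. Take discs $Z^0,Z^1$ for these points, with $F=\{x^0,x^1\}$.

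Choose small disjoint round discs $W^i\subseteq\Phi$ around $x^i$, missing the reserved set. By compactness, if they are small enough, the points of $Z^i$ whose $g$-orbit meets $W^0\cup W^1$ form a disc $G^i\subseteq\inte Z^i$ that $g^{n_i}$ maps homeomorphically onto $W^i$. Take a large integer $T$. In $\inte W^i$ place two active discs $D^{i0},D^{i1}$, and put
\[
f_m=s^{T-n_i-1}\circ\psi_{ij}\ \text{ on }D^{ij},\qquad\text{where $\psi_{ij}\colon D^{ij}\to Z^j$ is a fold.}
\]
On $\psi_{ij}^{-1}(G^j)$, the map $g^{n_j}\psi_{ij}$ has two inverse branches $W^j\to\inte D^{ij}$. By the Schoenflies theorem, we can precompose $\psi_{ij}$ with a homeomorphism of $D^{ij}$ so that both are contracting similarities.

Let $S$ be the set of points that stay in $G^0\cup G^1$ under iteration of $f_m^T$. It is a Cantor set meeting both discs, and $f_m^T|_S$ is a mixing shift of finite type. Its graph has two vertices, with two edges for each ordered pair of vertices. Put $H_m=\bigcup_{t=0}^{T-1}f_m^t(S)$.

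After visiting a new disc, an orbit descends to some $Z^j$, and it can return to the new discs only if it arrives in $G^j$. So an orbit that visits them infinitely often enters $S$. Every other orbit is eventually an orbit of $g$. Hence $f_m$ is admissible with $\Theta\cup H_m$.

An orbit starting in $S$ visits $W^0\cup W^1$ once in every $T$ steps, and each visit to $G^i$ is followed $n_i$ steps later by a visit to $W^i$. So the orbit is in $G^0\cup G^1$ only at multiples of $T$. Thus the sets $f_m^t(S)$, $0\le t<T$, are disjoint. They are the fibers of a factor map $\theta_m\colon H_m\to\Z/T\Z$.

By taking $G^i$ close enough to $y^i$ and $T$ large enough, we ensure $(*)$ and the following:
\begin{equation}\label{eq:close}
G^i\text{ is within $1/m$ of }y^i,\quad\text{and each fiber of $\theta_m$ is within $1/m$ of some }\{y^0_t,y^1_t\}.
\end{equation}
To see the second statement, let $x\in S\cap G^i$ and $n_*=\max(n_0,n_1)$. For $t\le n_i$, the point $f_m^t(x)$ is close to $y^i_t$. For $n_i<t\le n_*$, it lies in a triangle of large index, close to $p=y^i_t$. For $n_*<t<T$, it lies in $s^{T-t}(G^0\cup G^1)$, close to $\{y^0_{t-T},y^1_{t-T}\}$ by equicontinuity.

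\medskip
Fix a schedule in advance. Every pair $(O,O')$ and every chain number occurs in it. Every label $(n,i)$ or $(n,i,c,c')$ of a possible link occurs infinitely often, always after chain $n$. At a label that does not name an active link, we do nothing.

The first $m$ stages use only finitely many statements of the form $(c,c')\in R_A$. We fix all choices as functions of the truth values of these statements. Then each $f_m$ is a Borel function of $A$, and so is $f_A$.

\begin{lemma}\label{lem:measures}
Every ergodic measure $\mu\ne\delta_p$ of $f$ is carried by some $H_m$.
\end{lemma}

\begin{proof}
Almost no orbit reaches $p$, so $\mu$ charges some level. Suppose that it charges infinitely many, and fix $m$. Consider a visit of a typical orbit to a disc of level $i\ge m$, with $k$ and $N$ as in $(*)$. The orbit returns to a level $\ge i$ within $k+N$ steps, since otherwise it would follow $f_{i-1}$ from $Z$ and reach $p$. Before its next visit to any active disc, it spends at least $k-m\ge(k+N)/2$ steps in $\bigcup_{l\ge m}P_l$. By the ergodic theorem, this union has measure at least $1/2$. Letting $m\to\infty$ gives $\mu\{p\}\ge1/2$, a contradiction.

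So there is a largest charged level $m$. A typical orbit is an orbit of $f_m$ that visits level $m$ infinitely often. Hence stage $m$ is a horseshoe stage and the orbit enters $H_m$. By invariance, $\mu(H_m)=1$.
\end{proof}

\begin{theorem}\label{thm:surface}
If $\dim M=2$, then $\Mix(M)\cap\CPE(M)$ is complete coanalytic.
\end{theorem}

\begin{proof}
Every nonempty open set, or else its preimage under $f$, meets the interior of a triangle. The mixing stages therefore make $f=f_A$ mixing.

Let $A$ be countable and let $q$ be a factor map onto a zero entropy system. By \eqref{eq:close}, every active link is a limit of IE-pairs. By Lemma \ref{lem:interval}, $q$ is constant on each chain. The ends of the chains approximate every pair in $P_1^2$, so $q$ is constant on $P_1$. It is then constant on each $f^t(P_1)$, and these sets converge to $M$ by mixing. So $q$ is constant.

Let $A$ be uncountable, and take $\zeta$ from Lemma \ref{lem:interval}. For chain $n$, $u\in\R$ and $t\in\Z$ put
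\[
\Xi_{n,u,t}=\{y_t:y=e_i(c)\text{ for some $i,c$ with }i+\zeta(c)=u\}.
\]
These sets have diameter less than $1/n$, and $f(\Xi_{n,u,t})=\Xi_{n,u,t+1}$. Since the landing points are distinct, two of the sets with different indices can meet only at $p$. Let $\Xi_*$ be the union of those that contain $p$. Let $R_0$ be the union of the diagonal, $\Xi_*^2$, and all the sets $\Xi_{n,u,t}^2$. This is an invariant equivalence relation.

For fixed $n$ and $t$, the union of the sets $\Xi_{n,u,t}^2$ over $u$ is compact. For fixed $n$, the sets $\Xi_{n,u,t}$ tend uniformly to $\{p\}$ as $|t|\to\infty$. With the bound on diameters, this shows that $\Xi_*$ and $R_0$ are closed. The nontrivial classes lie in a countable union of totally disconnected compact sets, so $R_0\ne M^2$.

We apply Lemma \ref{lem:criterion} to the sets $H_m$. They are disjoint, since every orbit in $H_m$ has highest level $m$. Condition (a) holds because every point of a nontrivial class reaches $p$. Condition (b) is Lemma \ref{lem:measures}. Condition (c) follows from \eqref{eq:close}, because $i+\zeta(c)$ takes the same value at both points of an active link. So $f_A$ does not have CPE.
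\end{proof}

\section{Questions}

The maps of Section 6 are not invertible, while the proof of Theorem \ref{thm:rigid} relies on Katok's theorem. This leaves a gap on surfaces.

\begin{question}
Is the set of mixing homeomorphisms with CPE of a closed surface complete coanalytic? What about $C^1$ diffeomorphisms?
\end{question}

The flows of Section 5 are flat on their sets of zeros, and all their invariant measures are singular with respect to volume.

\begin{question}
Does Theorem \ref{thm:main} hold for volume-preserving diffeomorphisms, or for real-analytic ones?
\end{question}

Finally, Theorem \ref{thm:rigid} uses mixing in an essential way.

\begin{question}
Without any transitivity assumption, is the set of $C^\infty$ surface diffeomorphisms with CPE Borel?
\end{question}

\end{document}
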